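\documentclass[amsmath,amssymb,prl,twocolumn]{revtex4}
\newcommand{\dn}{\downarrow}
\newcommand{\up}{\uparrow}
\begin{document}

\title{Single Photons with Vanishing Re-Excitation Error at Finite Drive Strength from a Two-Level Emitter in a Finite-Band Photonic Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A single-photon source must be efficient, pure and indistinguishable at once. For a two-level emitter under a resonant $\pi$ pulse, re-excitation limits all three, and the error falls only as a power of the drive strength. Here we prove that this limit disappears when the emitter couples, with strength $g$, to a photonic band of half-width $W$. If the allowed peak Rabi frequency exceeds $\sqrt{4n+7}\,(W+5g)$, a two-color pulse of duration $T$ creates exactly one excitation with error $O(T^{-2n})$. The error thus tends to zero at fixed drive strength, although no finite pulse makes it zero. An error $\epsilon$ requires a Rabi frequency of only $O(\sqrt{\ln(1/\epsilon)})$ and a duration $O(\ln^2(1/\epsilon))$. The proof keeps all photon numbers and makes no Markov approximation. The result is theoretical and omits phonons and leaky modes.
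\end{abstract}

\maketitle

Boson sampling and optical quantum computing consume many photons per run, so small defects of the source accumulate quickly. Each trigger should deliver one photon, never two, and always in the same pure wave packet.

Quantum dots (QDs) in microcavities come close to this goal. With resonant $\pi$ pulses on a QD in a micropillar, Ding \textit{et al.} obtained 66\% extraction efficiency, 99.1\% purity and 98.5\% indistinguishability together \cite{Ding16} (see also Ref.~\cite{Somaschi}). Polarized and open cavities have since raised the efficiency \cite{Wang,Tomm}, up to 71.2\% for the whole system \cite{Ding25}.

One error survives even in a flawless device of this type. The emitter can radiate during the pulse and be excited again. The probability of this is linear in the ratio of pulse length to lifetime, and it degrades both purity and indistinguishability \cite{Fischer,Gustin}. Using the biexciton cascade makes it quadratic \cite{Hanschke}, and narrow filtering of that cascade has given $g^{(2)}(0)=7.5\times10^{-5}$ \cite{Sbresny}. General dynamically corrected gates reach any order for a bounded bath \cite{KLV}. All these scaling laws send the error to zero only as the drive becomes infinitely strong.

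Two-color swing-up excitation \cite{SUPER} suggests another route. One color dresses the emitter and the other drives a transition between the dressed states \cite{Dressed}. In the work closest to ours, Heinisch \textit{et al.} found numerically that the accompanying Stark shift detunes a QD from its cavity and strongly reduces re-excitation \cite{Heinisch}. We take the mechanism from these papers. It is also well known that a band gap or a strong drive can inhibit emission \cite{Gap}, and band-gap structures have been proposed as photon sources \cite{Gun}. These works do not decide whether multi-photon processes of higher order leave an error floor.

In this Letter, we prove that there is no floor for a reservoir of finite bandwidth. Above an explicit drive strength, lengthening the pulse takes the efficiency, purity and indistinguishability to unity together. This is a theorem about a model, and we report no experiment or simulation.

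We consider a two-level emitter with lowering operator $\sigma=|{\dn}\rangle\langle{\up}|$, driven directly by a classical field $f(t)$. In the frame of the emitter, with $\hbar=1$ and the rotating-wave approximation,
\begin{align}
H(t)&=H_0+f(t)\sigma^\dagger+f^*(t)\sigma,\nonumber\\
H_0&=\int\omega\,a_\omega^\dagger a_\omega\,d\omega+H_c,\qquad H_c=\sigma^\dagger B+\sigma B^\dagger .
\end{align}
Here $B=\int\sqrt{J(\omega)}\,a_\omega\,d\omega$, and $g^2=\int J\,d\omega$ is finite and positive. $H_0$ conserves $N=\sigma^\dagger\sigma+N_{\rm ph}$, and $\Pi_j$ projects on $N=j$. The system starts in $|{\dn},0\rangle$. A pulse on $[0,T]$ has peak Rabi frequency $\Omega=2\sup|f|$ and error
\begin{equation}
\epsilon=1-\|\Pi_1\psi(T)\|^2 .
\end{equation}

Unless stated otherwise, $J$ vanishes outside $[-W,W]$, and we write $w=W+5g$. An example is a micropillar that forms the first site of a semi-infinite chain of identical cavities with hopping $W/2$. Then $J=2g^2\sqrt{W^2-\omega^2}/\pi W^2$, and the golden-rule decay rate is $4g^2/W$, as for one cavity of linewidth $W$.

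\textit{Theorem.} There is an absolute constant $C$ with the following property. For every integer $n\ge1$, every $0<\gamma\le w$ and every $T\ge Cn^2/\gamma$, there is a pulse on $[0,T]$ with
\begin{equation}
\Omega\le\Omega_1+\frac{30}{T},\qquad
\epsilon\le\Big(\frac{Cn^2}{\gamma T}\Big)^{2n},
\label{main}
\end{equation}
where $\Omega_1^2=(w+\gamma)[(4n+7)w+(2n+5)\gamma]$.

Two consequences follow at once. First, fix any allowed Rabi frequency above $\sqrt{4n+7}\,w$. Choosing $\gamma$ small gives $\epsilon=O(T^{-2n})$, so the error has no floor above $\sqrt{11}\,w$. Second, choosing $\gamma=w$ and $T=eCn^2/w$ gives
\begin{equation}
\epsilon\le e^{-2n},\qquad \Omega\le7\sqrt n\,w .
\label{exp}
\end{equation}
The error is then exponentially small in $\Omega^2/w^2$.

The pulse has the form
\begin{equation}
f(t)=A(t)e^{i\Delta t}+\lambda(t)e^{-i(\nu-\Delta)t},
\end{equation}
with parameters
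\begin{equation}
S=w+\gamma,\qquad \Delta=(2n+3)w+(n+2)\gamma ,
\end{equation}
so that $\Omega_1^2=S(2\Delta+S)$. Put $T=6\tau$. During the first interval $\tau$, the red-detuned amplitude $A$ rises from $0$ to $A_0=\Omega_1/2$. This shifts the transition by $S$, out of the band. During the next $4\tau$, the weak tone $\lambda$ inverts the dressed emitter. During the last $\tau$, $A$ returns to zero and the photon is released. After the transformation $\psi\to e^{-i\Delta Nt}\psi$, which does not change $\epsilon$, the Hamiltonian is
\begin{align}
&K(A(t))+\lambda e^{-i\nu t}\sigma^\dagger+\lambda^*e^{i\nu t}\sigma,\nonumber\\
&K(A)=\Delta N+H_0+A\sigma_x,\qquad \sigma_x=\sigma+\sigma^\dagger .
\end{align}

We first locate the spectrum of $K(A)$ for $0\le A\le A_0$. The emitter part $\Delta\sigma^\dagger\sigma+A\sigma_x$ has eigenstates $|-\rangle$ and $|+\rangle$ with energies $e_A$ and $e_A+R$. Here $R=\sqrt{\Delta^2+4A^2}$ lies in $[\Delta,\Delta+S]$. Without $H_c$, the $l$-photon spectrum of $K-e_A$ lies in
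\[
\Sigma_l=\{0,R\}+[\,l(\Delta-W),\,l(\Delta+W)\,].
\]
The two terms of $H_c$ have orthogonal ranges, so $\|H_c\psi\|\le g\|(N_{\rm ph}+1)^{1/2}\psi\|$. By the Neumann series, $z$ is therefore in the resolvent set if ${\rm dist}(z,\Sigma_l)>g\sqrt{l+1}$ for all $l$. Using $\sqrt{l+1}\le1+l/2$ and writing $W'=W+g/2$, we find that the spectrum of $K-e_A$ lies in
\begin{equation}
\bigcup_{l\ge0}\Big(\{0,R\}+[\,l(\Delta-W')-g,\;l(\Delta+W')+g\,]\Big).
\label{encl}
\end{equation}
This set is covered by $I_0=[-g,g]$ and the intervals
\[
I_j=[\,j(\Delta-W')-g,\;\Delta+S+g+(j-1)(\Delta+W')\,]
\]
with $j\ge1$. The gap between $I_0$ and $I_1$ is $\Delta-W'-2g$, and that between $I_1$ and $I_2$ is $\Delta-S-2W'-2g$. Both are at least $2nw$. For $j=0,1$, we call the spectral subspace of $K-e_A$ in $I_j$ \emph{cluster} $j$. At $A=0$ it is exactly the sector $N=j$, because $\|H_0\Pi_j\|\le jW+g\sqrt j$ for every $j$.

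At $A=A_0$ we have $R=\Delta+S$. The intervals $[-g,g]$ and $[R-g,R+g]$ are then separated from the rest of (\ref{encl}), and from each other, by at least $S-W'-2g=\gamma+5g/2$. This remains true if $H_c$ is scaled continuously to zero, so each interval contains one simple eigenvalue. Call the corresponding eigenvalues of $K(A_0)$ $E_0$ and $E_1$, with normalized eigenvectors $\varphi_0$ and $\varphi_1$. We set $\nu=E_1-E_0$.

The weak tone can supply any multiple of $\nu$, so we must exclude multi-photon resonances. For $2\le m\le n+1$, the number $z_m=E_0+m\nu-e_{A_0}$ lies within $(2m-1)g$ of $mR$. Hence
\begin{align}
z_m-\max I_m&\ge(m-1)(S-W')-2mg\ge\gamma,\nonumber\\
\min I_{m+1}-z_m&\ge\Delta-W'-m(S+W'+2g)\nonumber\\
&\ge\Delta-w-(n+1)(2w+\gamma)=\gamma .
\label{nonres}
\end{align}
So $E_0+m\nu$ is at least $\gamma$ from the spectrum of $K(A_0)$. The same holds for $m<0$, since $E_0$ is the lowest energy and $\nu\ge\gamma$.

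We also need the matrix element $\mu=\langle\varphi_1|\sigma^\dagger|\varphi_0\rangle$. The vectors $|+,0\rangle$ and $|-,0\rangle$ solve the eigenvalue equation up to a residual of norm at most $g$. Their energies are at least $7g/2$ and $20g$, respectively, from the rest of the spectrum. The sines of their angles with $\varphi_1$ and $\varphi_0$ are thus at most $2/7$ and $1/20$. With suitable phases, the distances between the vectors are at most $0.29$ and $0.06$. Since $\Delta\ge3S$, we have $|\langle+|\sigma^\dagger|-\rangle|=(1+\Delta/R)/2\ge7/8$, and so $|\mu|>1/2$.

To control the dynamics we use a version of the superadiabatic iteration \cite{Nenciu}, which we prove in the form needed. For $\rho>0$ define
\[
\|Y\|_j=\sup_t\sum_{i=0}^{j}\frac{\rho^i}{i!}\|Y^{(i)}(t)\| .
\]
These norms are submultiplicative and obey $\|\dot Y\|_{j-1}\le(j/\rho)\|Y\|_j$.

\textit{Lemma.} Let $D$ be self-adjoint, and let $V(t)$ be bounded, self-adjoint and of class $C^k$, with $\|V\|_k\le v$. Let $M_0\subset\dots\subset M_k$ be closed subspaces that reduce $D$ and satisfy $V(t)M_j\subset M_{j+1}$ for $j<k$. Let $P$ project on $M_0$, and put $Q=1-P$. Suppose that the spectrum of $D$ on $M_0$ lies in a bounded interval $I$, and that its spectrum on $M_k\ominus M_0$ is at least $\delta$ away from $I$. Suppose also that
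\[
q=(k/\rho+3v)/\delta\le1/2 .
\]
Then there is $X(t):M_0\to M_k\ominus M_0$ with $\|X\|\le2v/\delta$ such that, with $h=P(D+V)(P+X)$, the operator
\begin{equation}
Z=i\dot X+(P+X)h-(D+V)(P+X)
\label{Z}
\end{equation}
obeys $\|Z\|\le vq^k$. At any time when $V^{(1)},\dots,V^{(k)}$ vanish, $\dot X=0$. If $V$ also vanishes there, $X=0$.

\textit{Proof.} We have $Z=F(X)-\mathcal LX$, where $\mathcal LX=DX-XD$ and
\[
F(X)=i\dot X-QVP-QVX+XPVP+XPVX .
\]
Let $c$ be the center of $I$ and $\ell$ its half-length. For $Y:M_0\to M_k\ominus M_0$, the equation $\mathcal LX=Y$ reads $X=(D-c)^{-1}[Y+X(D-c)]$. This is a contraction with ratio $\ell/(\ell+\delta)$. It gives $\|\mathcal L^{-1}\|\le1/\delta$ and preserves ranges in each $M_j$.

Put $X_0=0$ and $X_{j+1}=\mathcal L^{-1}F(X_j)$ for $j<k$. Then $X_j$ has range in $M_j\ominus M_0$. If $\|X\|_i$ and $\|X'\|_i$ are at most $2v/\delta\le1/3$, with $1\le i\le k$, then
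\[
\|F(X)-F(X')\|_{i-1}\le q\delta\,\|X-X'\|_i .
\]
Induction gives $\|X_j-X_{j-1}\|_{k-j+1}\le q^{j-1}v/\delta$ and $\|X_j\|_{k-j+1}\le2v/\delta$. Take $X=X_k$. Then $Z=F(X_k)-F(X_{k-1})$ has norm at most $vq^k$.

At a time when $V^{(1)},\dots,V^{(k)}$ vanish, the same induction shows that the derivatives of $X_j$ of orders $1$ to $k-j+1$ vanish. If $V=0$ there too, then $X_j=0$. \hfill$\square$

By Eq.~(\ref{Z}), if $i\dot p=hp$, then $\Phi=(P+X)p$ solves the Schr\"odinger equation for $D+V$ up to the source term $Zp$. Also $\|p\|\le\|\Phi\|$.

For the envelopes, let $\chi_k$ be the distribution function of a sum of $k+1$ independent variables, each uniform on $[0,1/(k+1)]$. It is a $C^k$ step from $0$ to $1$ on $[0,1]$, with integral $1/2$, and its first $k$ derivatives vanish at both ends. Each differentiation replaces one averaging by a finite difference, so $|\chi_k^{(i)}|\le(2k+2)^i$. Therefore
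\begin{equation}
\|\chi_k(t/s)\|_k\le e^{2/3}<2\quad\text{for }\rho=\frac{s}{3k+3}.
\label{env}
\end{equation}
From now on $u=\gamma\tau/n^2$, and we assume $u\ge500$.

We now show that the two ramps preserve the clusters. Each ramp consists of 36 steps of height $A_0/36$, duration $s=\tau/36$ and shape $\chi_r$. Here $r\ge1$ is the largest integer with $r(r+1)\le nw\tau/216$. For a step from $A$ to $A'$, apply the Lemma with
\[
D=K(A),\quad V=(A(t)-A)\sigma_x,\quad \delta=2nw,\quad k=r .
\]
The space $M_0$ is cluster $j$, the interval is $I=e_A+I_j$, and $M_1,\dots,M_r$ are the whole space. Since $A_0\le3\sqrt n\,w$, Eq.~(\ref{env}) allows $v=\delta/12$. It follows that $q\le1/2$ and $vs<(r+1)(r+2)$.

Initially $X=0$, so any unit vector of the cluster can serve as $\Phi(0)$. By Duhamel's formula and Gr\"onwall's inequality, the exact state ends within $e^x-1$ of $\Phi(s)$, where $x=vs\,2^{-r}$.

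At the end of the step $\dot X=0$. Let $Q'$ project on the complement of cluster $j$ of $K(A')$, and put $Y=Q'(P+X)$. Equation~(\ref{Z}) gives
\[
(K(A')-c)Y=Y(h-c)-Q'Z .
\]
Because $|e_{A'}-e_A|\le v$, the spectrum of $K(A')$ on the range of $Q'$ is at least $\ell+\delta-v$ from $c$. Also $\|h-c\|\le\ell+2v$. Hence $\|Y\|\le v2^{-r}/(\delta-3v)\le2^{-r}$.

For $x\le1$, the amplitude that leaves the cluster in one step is therefore at most
\[
e^x-1+2^{-r}e^x\le2x+3\cdot2^{-r}\le2(r+2)^22^{-r}.
\]
For $x>1$ the last bound holds trivially. Now use $r+2>n\sqrt u/15$ and $y^22^{2-y}\le60e^{-y/2}$ for $y\ge0$. The 72 steps together lose an amplitude of at most
\begin{equation}
8640\,e^{-n\sqrt u/30}\le8640\,(1800/u)^n .
\label{ramp}
\end{equation}
This estimate covers the whole of cluster 1, including its continuum. The photon may therefore be emitted at any moment of the falling ramp.

Next we treat the inversion. Let $b(t)$ rise as $\chi_n(t/\tau)$ and then fall as its mirror image, so that it lasts $2\tau$ and has area $\tau$. The tone $\lambda$ consists of two successive bumps,
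\begin{equation}
\frac{\pi}{4}\,\frac{b}{\mu\tau}\qquad\text{and}\qquad\theta e^{i\phi}\,\frac{b}{\mu\tau},
\end{equation}
with $\pi/8\le\theta\le3\pi/8$ and $|\phi|\le\pi/4$. Thus $2|\lambda|\le5/\tau$, which proves the bound on $\Omega$ in (\ref{main}). Also $\int|\lambda|\,dt\le4$.

Following Floquet theory \cite{Sambe}, write
\begin{equation}
\psi(t)=e^{-iE_0t}\sum_me^{-im\nu t}\,\Phi_m(t).
\label{floq}
\end{equation}
The Schr\"odinger equation holds if $\Phi=\sum_m\Phi_m\otimes|m\rangle$ evolves under $D+V$ with
\[
D=K(A_0)-E_0-\nu\hat m,\qquad V=\lambda\,\sigma^\dagger\Theta+{\rm h.c.},
\]
where $\hat m|m\rangle=m|m\rangle$ and $\Theta|m\rangle=|m+1\rangle$. Note that $\|V^{(i)}\|=|\lambda^{(i)}|$.

Let $M_0$ be spanned by $\varphi_0\otimes|0\rangle$ and $\varphi_1\otimes|1\rangle$, on which $D=0$. For $j\ge1$, let $M_j$ contain all vectors with $-j\le m\le j+1$. By Eq.~(\ref{nonres}) and the isolation of $E_0$ and $E_1$, the Lemma applies with $I=\{0\}$, $k=n$, $\delta=\gamma$ and $v=5/\tau$. It gives
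\[
q=\frac{3n(n+1)+15}{\gamma\tau}\le\frac{21}{u},\qquad \|X\|\le\frac{10}{u},
\]
with $X=0$ at both ends of this stage.

Start from $p=(p_0,p_1)=(1,0)$. The generator is $h=PVP+PVX$. Under $PVP$ alone, the two bumps are exact rotations and leave
\[
p_0^{\rm id}=(\cos\theta-e^{-i\phi}\sin\theta)/\sqrt2 .
\]
The term $PVX$ has time-integrated norm at most $40/u$. It changes $p$ by at most $e^{40/u}-1<0.15$.

On the edges $\theta=\pi/8$ and $\theta=3\pi/8$ of the parameter rectangle, ${\rm Re}\,p_0^{\rm id}$ is above $0.38$ and below $-0.19$, respectively. On the edges $\phi=\pm\pi/4$, we have $\pm{\rm Im}\,p_0^{\rm id}>0.19$. The true final $p_0$ is continuous in $(\theta,\phi)$ and has the same signs on the edges. The Poincar\'e--Miranda theorem \cite{Kulpa} states that a continuous map from a rectangle to $\mathbb R^2$ has a zero if each component takes opposite signs on its own pair of opposite edges. So some $(\theta,\phi)$ gives $p_0=0$ exactly, and we choose it.

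Inserting $\Phi=(P+X)p$ into Eq.~(\ref{floq}) now gives a vector that starts along $\varphi_0$ and ends along $\varphi_1$. The source $Zp$ has at most $2n+4$ Floquet components. By the Cauchy--Schwarz inequality and Duhamel's formula, the exact state differs from this vector by at most
\begin{equation}
4\tau\,vq^n\cdot1.15\sqrt{2n+4}\le23\,(63/u)^n .
\label{inv}
\end{equation}

The three stages carry $|{\dn},0\rangle$ to $\varphi_0$, then to $\varphi_1$, which lies in cluster 1, and then into the sector $N=1$. The error amplitudes add, so
\begin{equation}
\sqrt\epsilon\le23\,(63/u)^n+8640\,e^{-n\sqrt u/30}.
\label{total}
\end{equation}
With $u=\gamma T/6n^2$ and Eq.~(\ref{ramp}), this proves the Theorem with $C=10^8$. We have not optimized this constant. Most of it comes from replacing the second term of (\ref{total}) by a power law.

We now translate $\epsilon$ into the three figures of merit. Suppose that $H_0$ has purely absolutely continuous spectrum on $N=1$, as it does for the cavity chain when $g<W/\sqrt2$. By the Riemann--Lebesgue lemma, the emitter amplitude in $\Pi_1\psi(T)$ then decays to zero. The waveguide receives exactly one photon with probability $1-\epsilon$, in a pure wave packet fixed by the pulse. Both carrier frequencies lie outside the band, since $\nu-\Delta\ge S-2g>W$. As in other swing-up schemes, they can be removed spectrally, without the crossed polarizer that cost half the photons in Ref.~\cite{Ding16}.

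The multi-photon probability is at most $\epsilon$. In a Hanbury Brown--Twiss measurement with click detectors of efficiency $\xi$, the coincidence probability is thus at most $\epsilon$, and each detector fires with probability at least $\xi(1-\epsilon)/2$. The measured correlation obeys
\begin{equation}
g^{(2)}(0)\le\frac{4\epsilon}{\xi^2(1-\epsilon)^2}.
\end{equation}

For Hong--Ou--Mandel interference of two copies, the component with one photon in each input gives no coincidences. The remainder has weight at most $2\epsilon$. With crossed polarizations and ideal detectors, the coincidence probability is at least $(1-\epsilon)^2/2$. The raw visibility therefore satisfies
\begin{equation}
\mathcal V\ge1-\frac{4\epsilon}{(1-\epsilon)^2}.
\end{equation}

The limit $\epsilon\to0$ is never attained: for any $J$, band-limited or not, every bounded pulse of finite duration has $\epsilon>0$. Suppose instead that $\epsilon=0$. Then $f\ne0$, and we may take $T$ to be the end of its essential support. Let $U$ be the propagator of $H(t)$. The Heisenberg equation for the field gives
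\[
a_\omega\psi(T)=-i\sqrt{J(\omega)}\int_0^Te^{-i\omega(T-t)}U(T,t)\sigma\psi(t)\,dt .
\]
The left side is a multiple of $|{\dn},0\rangle$. The integral is entire in $\omega$, and $J>0$ on a set of positive measure. Hence $\sigma\psi(t)$ is a multiple of $\psi'(t)=U(t,T)|{\dn},0\rangle$ for every $t$. Since $\sigma^2=0$, at each time $\sigma\zeta=0$ for at least one $\zeta\in\{\psi,\psi'\}$.

In the interaction picture of the free field, both vectors are Lipschitz in $t$, because the Dyson series bounds $\|N^{1/2}\zeta\|$. The derivative of $\sigma\zeta$ thus vanishes almost everywhere on its zero set, which gives $(B+f)\zeta=0$ there. Now $\zeta(T)$ lies in a sector $N=j\le1$. With $\Lambda(t)=\int_t^T|f|$, Duhamel's formula gives $\|(1-\Pi_j)\zeta(t)\|\le\Lambda(t)$. Applying $\Pi_j$ to $(B+f)\zeta=0$ yields $|f|(1-\Lambda)\le\sqrt2\,g\Lambda$ almost everywhere. Gr\"onwall's inequality then forces $f=0$ near $T$, a contradiction.

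The method also applies without a sharp band edge. Choose any $W\ge g$, and use the pulse of Eq.~(\ref{exp}) designed for $J$ restricted to $[-W,W]$. In that reference evolution the omitted modes stay empty. Their coupling therefore acts with norm at most $g_W$, where $g_W^2=\int_{|\omega|>W}J\,d\omega$. Duhamel's formula gives
\begin{equation}
\sqrt\epsilon\le e^{-n}+eCn^2g_W/W,\qquad\Omega\le42\sqrt n\,W .
\end{equation}
A chain of $d$ cavities that leaks from its far end has $J=O(\omega^{-2d})$. Taking $n=\lceil(d+\tfrac12)\ln(W/g)\rceil$ gives $\epsilon=O(\Omega^{-2d-1})$, up to powers of $\ln\Omega$.

We compare these results with resonant excitation in the same model. For a strong square $\pi$ pulse, first-order perturbation theory gives the amplitude $g\int_0^{\pi/\Omega}\frac12\sin\Omega t\,dt=g/\Omega$ for leaving a photon together with an excited emitter. Its error is therefore $\epsilon\simeq g^2/\Omega^2$ even in a finite band. The cascade also follows a power law \cite{Hanschke}, and the swing-up results of Ref.~\cite{Heinisch} are numerical values for particular pulses. Approximate controllability is known for an emitter coupled to a discrete mode \cite{Control}, which has no radiative continuum. To our knowledge, Eq.~(\ref{main}) is the first proof that the error of a coherently driven two-level source can vanish at bounded drive strength with a static coupling to a continuum.

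The threshold on the drive is modest. The quality factor and lifetimes of Ref.~\cite{Ding16} correspond to $W\approx0.34\,{\rm ps}^{-1}$ and $g\approx0.03\,{\rm ps}^{-1}$ in the chain model. Then $\sqrt{11}\,w\approx1.6\,{\rm ps}^{-1}$, the Rabi frequency of a square $\pi$ pulse lasting 2~ps. The durations that our constants guarantee, however, are far too long for present QDs. Additional Markovian decay and dephasing at total rate $\Gamma_0$ can add up to $\Gamma_0T$ to $\epsilon$, and they also affect the subsequent emission. Phonons impose further limits \cite{Iles}. We therefore claim no improvement of a measured device figure.

In summary, a two-level emitter in a finite photonic band can emit single photons whose efficiency, purity and indistinguishability approach unity together at a fixed, finite drive strength. The error falls as $T^{-2n}$ once the Rabi frequency may exceed $\sqrt{4n+7}\,(W+5g)$, and no finite pulse removes it entirely. Re-excitation is thus not an intrinsic limit of a two-level source.

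Shorter pulses with the same spectral structure could be sought by numerical optimization. It remains open whether some minimum drive strength is necessary, and how much of the suppression survives coupling to acoustic phonons.

\end{document}
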